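\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\Ah{{\cal A}}
\def\Oh{{\cal O}}
\def\Hh{{\cal H}}
\def\Th{{\cal T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bfr{\mathfrak{b}}
\def\Hfr{\mathfrak{H}}
\def\dS{{\partial S}}
\def\isom{\cong}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Eis{\operatorname{Eis}}
\def\pol{\operatorname{pol}}
\def\Log{\operatorname{Log}}
\def\Sym{\operatorname{Sym}}
\def\res{\operatorname{res}}
\def\supp{\operatorname{supp}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\title{Residues of Eisenstein classes and zeta values\\
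of totally real fields by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The polylogarithm of an abelian scheme, due to Beilinson and Levin
\cite{BL} for elliptic curves and to Wildeshaus \cite{W} in general,
specializes to the so-called Eisenstein classes. On a Hilbert modular
variety these classes can be detected at the cusps, where their residues
are special values of partial zeta functions of the totally real field.

The residues were computed by Blotti\`ere \cite{Bl}, who integrates Levin's
polylogarithmic currents around the cusp, and by Kings \cite{K}. Kings
passes to a family of real tori of half the dimension, writes down Nori's
current \cite{N} as a Fourier series, evaluates a Mellin integral and applies
the functional equation. The topological polylogarithm was developed
further by Beilinson, Kings and Levin \cite{BKL} and by Graf \cite{G},
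who also uses Nori's currents to restrict the classes to the boundary.
For the smaller family of tori, de Mello Bezerra \cite{M} has recently
compared an explicit current with Shintani's cone decompositions.

In this paper we give a shorter proof, which uses no currents, no
auxiliary family of tori, no $\Gamma$-integrals, no functional equation
and no cone decomposition. The link of a cusp is, up to a finite covering,
a compact quotient of a solvable group $B$, and $\R_{>0}\times B$ acts
simply transitively on an open cone in the standard representation. We take
a bump form of integral $1$ in the opposite cone, move it by the group and
sum over the lattice. This gives a smooth form representing the
polylogarithm. Its period unfolds to the partial zeta function times the
integral of the bump form. The only estimate needed is one application of
Poisson summation to a test function.

The idea of summing a Thom form over a lattice and integrating over its
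dilations is due to Bismut and Cheeger \cite{BC}. Bergeron, Charollois and
Garc\'{\i}a \cite{BCG} used it, with the Gaussian Thom form of Mathai and
Quillen, to construct the Eisenstein classes of Nori and Sczech. Their work
is the closest to ours in method. The unfolding is the usual one for zeta
integrals of prehomogeneous vector spaces \cite{SS}. What seems to be new is
the choice of a Thom form supported in a single open orbit, and its use
directly on the link of the cusp.

To state the result, let $F$ be totally real of degree $g$ and let
$\alpha=\sum l_\sigma(\sigma)$ be a combination of degree zero of
$n$-torsion sections of the universal abelian scheme. We show that the
residue of $\Eis^m(\alpha)$ vanishes unless $g$ divides $m$, and that at the
cusp given by $h$
\[
\res(\Eis^{gk}(\alpha))(h)=(-1)^{g-1}\sum_\sigma l_\sigma\,
\zeta(p(h\sigma)+\Oh,-k-1).
\]
This is the main theorem of \cite{K}, \emph{with one necessary correction}.
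There the zeta function is evaluated at $-k$, and in that form the statement
is false. Proposition \ref{counter} gives a counterexample which depends
neither on our proof nor on any normalization. We prove the corrected
statement for all $F$, all $k>0$, all cusps and all three realizations.
The value at $-k$ belongs to Nori's class, and our argument gives that
formula too (Corollary \ref{nori}). We claim no priority for the corrected
value. For $g=1$ it is the familiar Bernoulli polynomial $B_{k+2}$, see
\cite{HK}, and for general $g$ one should compare \cite[Th\'eor\`eme 5.2]{Bl}.
All references to \cite{K} are to the version of December 7, 2005.

The first section describes the cusps and the residue map and states the
main theorem. The second recalls the polylogarithm and formulates a general
period formula. The third contains the proofs, followed by the comparison
with the statement in \cite{K}.

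\section{Eisenstein classes at the cusps}

We fix the geometric setting, normalize the residue and state the theorem.

\subsection{Notation}

Let $F$ be a totally real field of degree $g$, with ring of integers $\Oh$
and norm $N$, and put $F_\R:=F\otimes\R$. We write $b\gg0$ if $b$ is totally
positive. Fix $n\geq3$ and let $U$ be the group of totally positive units
congruent to $1$ modulo $n$.

We consider sheaves for the classical topology with coefficients in a
$\Q$-algebra $L$, mixed Hodge modules with $L=\Q$ or $\R$, and \'etale
sheaves with $L=\Q_\ell$.

\subsection{Hilbert modular varieties}

Let $S/\Q$ be the Hilbert modular variety of full level $n$ of
\cite[\S1.2]{K}, let $\Ah\to S$ be the universal abelian scheme with zero
section $e$, and let $\Hh$ be its relative first homology. If $G$ denotes the
group of matrices in $\operatorname{Res}_{\Oh/\Z}\GL_2$ with determinant in
$\mathbb{G}_m$, then
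\[
S(\C)=G(\Z)\backslash\bigl(\Hfr^g_\pm\times G(\Z/n\Z)\bigr).
\]
For $h\in G(\Z/n\Z)$ the image of $\Hfr^g\times\{h\}$ is a connected
component $\Gamma(n)\backslash\Hfr^g$, where $\Gamma(n)\subset\SL_2(\Oh)$ is
the principal congruence subgroup. Over this component $\Hh$ is given by the
standard representation, and
\[
\Ah(\C)=\Gamma(n)\backslash\bigl(\Hfr^g\times V/\Oh^2\bigr),\qquad V:=F_\R^2 .
\]
The torsion section $\sigma\in\Ah[n]=(\frac1n\Oh/\Oh)^2$ becomes the constant
section $h\sigma$. The complex structure on the fibers orients $V$ and
trivializes the twist $L(g)$ in the classical topology.

\subsection{The link of a cusp}\label{link}

Every cusp of this component is the line spanned by the kernel of an
$\Oh$-linear surjection $p:\Oh^2\to\bfr$ onto a fractional ideal. We denote
it by $(h,p)$. The cusp called $h$ in \cite{K} is the one with $\bfr=\Oh$
and $p$ the second projection.

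As $\bfr$ is projective, there is a basis of $F^2$ of determinant $1$ in
which $\Oh^2$ becomes $\Lambda=\bfr^{-1}\oplus\bfr$ and $p(a,b)=b$. In this
basis put
\begin{align*}
B&:=\left\{\begin{pmatrix}u^{-1}&x\\0&u\end{pmatrix}:
x,u\in F_\R,\ u\gg0,\ N(u)=1\right\},\\
\Gamma&:=B\cap\Gamma(n)=\left\{\begin{pmatrix}u^{-1}&x\\0&u\end{pmatrix}:
x\in n\bfr^{-2},\ u\in U\right\}.
\end{align*}
The group $B$ acts simply transitively on each horosphere
$N(\Im\tau)=\mathrm{const}$, and $\Gamma$ has finite index in the stabilizer
of the cusp in $\Gamma(n)$. Hence
\[
Y:=\Gamma\backslash B
\]
is a finite covering of the link of the cusp. It has dimension $2g-1$ and
is compact by Dirichlet's unit theorem. The pull-back of $\Ah(\C)$ to $Y$ is
$\Gamma\backslash(B\times V/\Lambda)$.

Let $\R_{>0}$ act on $V$ by scalars. Then $\R_{>0}\times B$ acts simply
transitively on the open cone
\[
C:=\{(a,b)\in V:b\gg0\},
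\]
as one sees on the vector $(0,1)$. We orient $Y$ by requiring that
$\R_{>0}\times B\to C$, $(t,y)\mapsto tyw$, preserve the orientation for
one, hence every, $w\in C$.

\subsection{The residue map}\label{residue}

Let $j$ be the inclusion of $S$ into its Baily--Borel compactification and
$i$ that of the set of cusps $\dS$. The degeneration map is the edge morphism
\[
\res:\Ext^{2g-1}_S(L,\Sym^m\Hh(g))\longrightarrow
\Hom_{\dS}(L,i^*R^{2g-1}j_*\Sym^m\Hh(g)).
\]
In the classical topology the stalk of the last sheaf at a cusp is the top
cohomology of the link, and $\res$ is restriction to the link. We pair
$\Sym^mV$ with the homogeneous polynomials $P$ of degree $m$ on $V$ by
$\langle v^m/m!,P\rangle=P(v)$.

\begin{lemma}\label{stalk}
The topological stalk at $(h,p)$ is zero unless $g$ divides $m$. For $m=gk$
the map $c\mapsto\int_Y\langle c,P_k\rangle$ identifies it with $L$, where
\[
P_k(a,b):=\bigl(N(b)/N\bfr\bigr)^k .
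\]
\end{lemma}

\begin{proof}
As $P_k$ is defined over $\Q$, we may take $L=\R$. By Poincar\'e duality the
stalk is dual to the space of homogeneous polynomials of degree $m$ that are
invariant under the stabilizer of the cusp. Invariance under
$(a,b)\mapsto(a+xb,b)$ for all $x\in n\bfr^{-2}$ makes a polynomial
independent of $a$. By the unit theorem, a monomial in the $g$ coordinates
of $b$ is $U$-invariant only if it is a power of $N(b)$. Conversely, $P_k$
is invariant under the whole stabilizer, because a unit congruent to $1$
modulo $n\geq3$ has norm $1$. Passing from the link to $Y$ multiplies the
integral by the degree of the covering.
\end{proof}

\begin{defn}\label{resdef}
For $c\in\Ext^{2g-1}_S(L,\Sym^{gk}\Hh(g))$ we put
\[
\res(c)(h,p):=(-1)^{g(k+1)}\,n^{-g}\int_Y\langle c,P_k\rangle\in L,
\]
where on the right $c$ is replaced by its topological realization.
\end{defn}

This follows the recipe of \cite[\S3]{K}: integrate over the unipotent
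directions, divided here by the width $n^g$ of the cusp, then integrate over
the torus defined by $U$, and take the coefficient of the $k$-th power of
the norm. Orientations are left open in \cite{K}, and we have chosen the sign
so as to obtain the sign given there. Any other identification of the stalk
with $L$ changes the formulas by a unit independent of $c$.

\subsection{Partial zeta functions}

For $x\in\frac1n\bfr/\bfr$ and $\Re s>1$ let
\[
\zeta(x+\bfr,s):=\sum_{\nu\in(x+\bfr)/U,\ \nu\gg0}N(\nu)^{-s}.
\]
By Hecke this function continues meromorphically to $\C$, with its only pole
at $s=1$. For $\bfr=\Oh$ its values at negative integers are the numbers
$\zeta(\Oh,\Oh,x,\cdot)$ which enter \cite[\S3.5]{K} through the functional
equation \cite[Corollary 1.6.2]{K}.

\subsection{The main theorem}

Let $L[\Ah[n]]^0$ be the module of combinations
$\alpha=\sum_\sigma l_\sigma(\sigma)$ of $n$-torsion sections with
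$\sum l_\sigma=0$. The Eisenstein classes
$\Eis^m(\alpha)\in\Ext^{2g-1}_S(L,\Sym^m\Hh(g))$ are recalled in
\ref{eis}.

\begin{thm}\label{main}
Let $\alpha\in L[\Ah[n]]^0$. In each of the three sheaf theories,
$\res(\Eis^m(\alpha))=0$ unless $g$ divides $m$. For every $k>0$, every
$h\in G(\Z/n\Z)$ and every surjection $p:\Oh^2\to\bfr$ one has
\[
\res(\Eis^{gk}(\alpha))(h,p)=(-1)^{g-1}N\bfr^{-k-1}
\sum_\sigma l_\sigma\,\zeta(p(h\sigma)+\bfr,-k-1).
\]
If the zero section does not occur in $\alpha$, this holds for $k=0$ as well.
\end{thm}

The case $\bfr=\Oh$ is the corrected form of \cite[Theorem 1.7.1]{K}, and
the general case is the corrected form of \cite[Corollary 1.7.2]{K}.

\section{Polylogarithms on torus bundles}

This section contains the definitions, in the form in which we use them, and
the statement of the period formula.

\subsection{The polylogarithm}\label{pol}

On an abelian scheme $\Ah\to S$ of relative dimension $g$ one has the
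logarithm pro-sheaf $\Log$. Its fiber along any torsion section is
canonically $\prod_m\Sym^m\Hh$. Its higher direct images on $S$ vanish except
in degree $2g$, where one gets $L(-g)$, see \cite{W}. Let $D\subset\Ah$ be a
subscheme of torsion points, finite \'etale over $S$, and let $\alpha$ be a
locally constant function of fiberwise degree zero on $D$. The polylogarithm
is by definition the unique class
\[
\pol_\alpha\in\Ext^{2g-1}_{\Ah\setminus D}(L,\Log(g))
\]
with residue $\alpha$ along $D$.

In the classical topology this makes sense for any bundle of real tori, see
\cite[\S2.2, \S3.3]{K} or \cite[\S1]{BKL}. We spell it out for $L=\R$. Let
$V$ be an oriented real vector space of dimension $r$ and $\Lambda\subset V$
a lattice. Let $\Gamma\subset\SL(\Lambda)$ act freely and properly on a
manifold $X$, with quotient of finite homotopy type, and put
\[
\Th:=\Gamma\backslash(X\times V/\Lambda),\qquad R:=\prod_{m\geq0}\Sym^mV .
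\]
A form on $\Th$ with values in $\Log$ is an $R$-valued form $\xi$ on
$X\times V$, smooth in each degree $m$, such that
\begin{equation}\label{equivariance}
\gamma^*\xi=\gamma\cdot\xi\quad(\gamma\in\Gamma),\qquad
\xi(v+\lambda)=\exp(-\lambda)\,\xi(v)\quad(\lambda\in\Lambda).
\end{equation}
These forms, with the ordinary differential, compute the cohomology of
$\Log$. The canonical generator of $\Log$ at a torsion point is the function
$w\mapsto\exp(-w)$ on its preimage in $V$.

By a \emph{divisor} we mean a $\Gamma$-invariant function
$\alpha:V/\Lambda\to\R$ which is supported on finitely many torsion points
and has sum zero. We view it as a periodic function on $V$, and write
$D\subset\Th$ for its support. The residue at $w\in\supp\alpha$ of a class in
$H^{r-1}(\Th\setminus D,\Log)$ is its integral over a sphere around $w$ in a
fiber. Thus $\pol_\alpha$ is the class with residues
\begin{equation}\label{polres}
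\alpha(w)\exp(-w).
\end{equation}
We recall why the residues determine the class. If
$\lambda_1,\dots,\lambda_r$ is a basis of $\Lambda$, the cohomology of $\Log$
on a fiber is the Koszul cohomology of the regular sequence
$\exp(\lambda_i)-1$ in $R$, so it vanishes in degrees less than $r$. Hence
$H^{r-1}(\Th,\Log)=0$, and the residue map in the localization sequence is
injective. In particular $\pol_\alpha$ commutes with base change.

\subsection{Eisenstein classes}\label{eis}

If $\alpha(0)=0$, then $\Eis^m(\alpha)$ is the component of degree $m$ of
$e^*\pol_\alpha$. Let $q\neq0$ be an integer such that multiplication by $q$
preserves the orientation, which is automatic on an abelian scheme. Put
$([q]^*\alpha)(v):=\alpha(qv)$. The canonical isomorphism
$\Log\isom[q]^*\Log$ is multiplication by $q^m$ on $\Sym^m$. Comparing
residues, one sees that it identifies $\pol_{[q]^*\alpha}$ with
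$[q]^*\pol_\alpha$. Hence
\begin{equation}\label{isogeny}
\Eis^m([q]^*\alpha)=q^{-m}\Eis^m(\alpha).
\end{equation}
For $m>0$ one extends the definition to all $\alpha$ by
\begin{equation}\label{extension}
\Eis^m(\alpha):=(1-q^{-m})^{-1}\Eis^m(\alpha-[q]^*\alpha),\qquad q\geq2 .
\end{equation}
By (\ref{isogeny}) this does not depend on $q$.

\medskip
\rem If $\alpha$ lives on $\Ah[n]$, then $[q]^*\alpha$ is the full inverse
image and lives on $\Ah[qn]$. This is how we read \cite[\S2.4]{K}. The
pull-back is written there as an endomorphism of $L[\Ah[n]]^0$, but that
endomorphism is the identity for $q\equiv1$ modulo $n$.

\subsection{A period formula}

Let $V$ and $\Lambda$ be as in \ref{pol}. Let $B\subset\SL(V)$ be a closed
connected subgroup and $\Gamma\subset B$ a discrete cocompact subgroup
preserving $\Lambda$. Assume that $\R_{>0}\times B$ acts simply transitively
on an open cone $C\subset V$, and let $\rho:C\to\R_{>0}$ be $B$-invariant
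and homogeneous of degree one. We take $X=B$ and orient
$Y:=\Gamma\backslash B$ as in \ref{link}.

\begin{thm}\label{period}
Let $P$ be a $\Gamma$-invariant homogeneous polynomial of degree $m$ on $V$,
and let $\alpha$ be a divisor. Assume that $\alpha(0)=0$ or $m>0$. Then
\[
Z_\alpha(s):=\sum_{w\in\Gamma\backslash C}\alpha(w)P(w)\rho(w)^{-s}
\]
converges for $\Re s>m+r$ and continues to a meromorphic function on $\C$,
which is holomorphic at $0$. One has
\[
\int_Y\langle\Eis^m(\alpha),P\rangle=(-1)^{m+1}Z_\alpha(0).
\]
\end{thm}

\section{Proof of the main theorem}

The first step reduces Theorem \ref{main} to a period on $Y$. The second and
third prove Theorem \ref{period}, and the fourth identifies $Z_\alpha$.

\subsection{1. Step: Passage to the classical topology}

We use two standard facts. The forgetful functor on mixed Hodge modules is
faithful and commutes with the six operations \cite{Sa}. For constructible
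\'etale sheaves, higher direct images commute with base change to $\C$ and
with passage to the classical topology \cite[XVI, 4.1]{SGA}, and this passage
is faithful.

It follows that $\res(c)$ is determined by its topological stalks, and that
these are the residues of the topological realization of $c$. The first
assertion of Theorem \ref{main} is therefore Lemma \ref{stalk}. It also
follows that the realization of $\pol_\alpha$, restricted to the family over
$Y$, has the residues (\ref{polres}). So it is the topological polylogarithm
of $\Gamma\backslash(B\times V/\Lambda)$. Finally, the theorem is linear in
$\alpha$ and the topological classes are defined over $\Q$. We may thus take
$L=\R$.

\subsection{2. Step: A form representing the polylogarithm}

We place ourselves in the situation of Theorem \ref{period} and assume first
that $\alpha(0)=0$.

The set $\supp\alpha\cup\{0\}$ lies in a $\Gamma$-stable lattice, and
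$\Gamma\backslash B$ is compact. So there is a closed ball $K\subset V$
centered at $0$ such that, for every $y\in B$, the sets $w+yK$ with
$w\in\supp\alpha\cup\{0\}$ are pairwise disjoint. Choose a smooth $r$-form
$\omega$ on $V$ with compact support such that
\[
\supp\omega\subset\operatorname{int}(K)\cap(-C),\qquad\int_V\omega=1 .
\]
On $\R_{>0}\times B\times V$ consider the locally finite sum
\begin{equation}\label{theta}
\Theta:=\sum_{w\in V}\alpha(w)\exp(-w)\,\kappa_w^*\omega,\qquad
\kappa_w(t,y,v):=t^{-1}y^{-1}(v-w).
\end{equation}
It is closed because $\omega$ is. It satisfies (\ref{equivariance}) because
\[
\kappa_{\gamma w}(t,\gamma y,\gamma v)=\kappa_w(t,y,v)
=\kappa_{w+\lambda}(t,y,v+\lambda).
\]
So $\Theta$ is a closed $\Log$-valued $r$-form on $\R_{>0}\times\Th$.

\begin{lemma}\label{decay}
In each degree, the coefficients of $\Theta$ and all their derivatives are
$O(t^{-M})$ for every $M$ as $t\to\infty$, locally uniformly in $(y,v)$.
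\end{lemma}

\begin{proof}
Put $z=(v-w)/t$, so that $w=v-tz$ and $dz=dv/t-z\,dt/t$. This shows that each
of the functions in question is a finite sum of terms
\[
t^jQ(v)\sum_w\alpha(w)\,f\Bigl(y,\frac{v-w}{t}\Bigr).
\]
Here $j\in\Z$, $Q$ is a polynomial, and $f(y,z)$ is smooth with compact
support in $z$, locally uniformly in $y$. Give $\Lambda$ covolume $1$. By
Poisson summation the sum over $w$ equals
\[
t^r\sum_{\mu\in\Lambda^\vee}\Bigl(\sum_{\sigma\in V/\Lambda}\alpha(\sigma)
e^{2\pi i\mu(v-\sigma)}\Bigr)\hat f(y,t\mu).
\]
The term $\mu=0$ vanishes since $\alpha$ has sum zero. The rest is
$O(t^{-M})$ for every $M$, since $\hat f(y,\cdot)$ is rapidly decreasing.
\end{proof}

Write $\Theta=\Theta_t+\frac{dt}{t}\wedge\psi_t$, where $\Theta_t$ and
$\psi_t$ are forms on $\Th$. By the lemma,
\[
\eta:=-\int_1^\infty\psi_t\,\frac{dt}{t}
\]
is a smooth $\Log$-valued $(r-1)$-form on $\Th$. Let $W\subset\Th$ be the
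open tube around $D$ formed by the sets $w+y\operatorname{int}(K)$ with
$w\in\supp\alpha$. Its complement is a deformation retract of
$\Th\setminus D$ and contains the zero section.

\begin{prop}\label{represent}
On $\Th\setminus W$ the form $\eta$ is closed and represents $\pol_\alpha$.
\end{prop}

\begin{proof}
From $d\Theta=0$ we get $d\psi_t=t\,\partial_t\Theta_t$. As $\Theta_t\to0$
for $t\to\infty$, this gives $d\eta=\Theta_1$, which is supported in $W$. By
Stokes' theorem, in the fiber over $y$,
\[
\int_{\partial(w+yK)}\eta=\int_{w+yK}\Theta_1
=\alpha(w)\exp(-w)\int_K\omega=\alpha(w)\exp(-w).
\]
These are the residues (\ref{polres}), which characterize $\pol_\alpha$.
\end{proof}

\subsection{3. Step: Unfolding}

Setting $v=0$ in (\ref{theta}) gives an $r$-form on $\R_{>0}\times Y$,
\[
\langle e^*\Theta,P\rangle=(-1)^m\sum_w\alpha(w)P(w)\,\varphi_w^*\omega,
\qquad\varphi_w(t,y):=-t^{-1}y^{-1}w .
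\]
It vanishes for $t\leq1$, because then $0\notin w+tyK$ for all
$w\in\supp\alpha$. It decays rapidly for $t\to\infty$ by Lemma \ref{decay}.
Therefore
\[
I(s):=\int_{\R_{>0}\times Y}t^{-s}\langle e^*\Theta,P\rangle
\]
is an entire function. Since $\dim Y=r-1$, we have
$e^*\Theta=\frac{dt}{t}\wedge e^*\psi_t$, and Proposition \ref{represent}
gives
\begin{equation}\label{izero}
\int_Y\langle\Eis^m(\alpha),P\rangle=\int_Y\langle e^*\eta,P\rangle=-I(0).
\end{equation}

If $w\notin C$, the image of $\varphi_w$ does not meet $-C$, so
$\varphi_w^*\omega=0$. If $w\in C$, then $\varphi_w$ is a diffeomorphism of
$\R_{>0}\times B$ onto $-C$. It preserves the orientation, because at the
identity it has the same differential as $(t,y)\mapsto tyw$. As
$\rho(-\varphi_w(t,y))=\rho(w)/t$, a change of variables yields
\[
\int_{\R_{>0}\times B}t^{-s}\varphi_w^*\omega=\rho(w)^{-s}\,\Phi(s),
\qquad\Phi(s):=\int_{v\in-C}\rho(-v)^s\,\omega .
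\]
The function $\Phi$ is entire and $\Phi(0)=1$.

The group $\Gamma$ acts freely on $C$, with a fundamental domain contained in
the cone over a compact subset of $C$. On this cone $\rho$ is comparable to
a norm on $V$. Hence $Z_\alpha(s)$ converges absolutely for $\Re s>m+r$. For
such $s$ we may combine the sum over each $\Gamma$-orbit with the integral
over $\Gamma\backslash B$, and obtain
\[
I(s)=(-1)^m\sum_{w\in\Gamma\backslash C}\alpha(w)P(w)
\int_{\R_{>0}\times B}t^{-s}\varphi_w^*\omega=(-1)^m\,\Phi(s)\,Z_\alpha(s).
\]
This continues $Z_\alpha$ and shows that $I(0)=(-1)^mZ_\alpha(0)$. With
(\ref{izero}), Theorem \ref{period} follows for $\alpha(0)=0$.

Now let $\alpha$ be arbitrary and $m>0$. Substituting $w/q$ for $w$ shows
that
\[
Z_{\alpha-[q]^*\alpha}(s)=(1-q^{s-m})\,Z_\alpha(s).
\]
Apply the case just proved to $\alpha-[q]^*\alpha$ and use
(\ref{extension}). This completes the proof of Theorem \ref{period}.\qed

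\subsection{4. Step: Counting orbits}

We apply Theorem \ref{period} to the data of \ref{link}, with $P=P_k$,
$\rho(a,b)=N(b)^{1/g}$ and $\alpha(w)=l_\sigma$ for $w\in h\sigma+\Lambda$.

The group $\Gamma$ preserves each coset $h\sigma+\Lambda$. Fix a totally
positive $b\in p(h\sigma)+\bfr$. For the points $(a,b)$ of this coset, $a$
runs through a coset of $\bfr^{-1}$. The unipotent elements of $\Gamma$
translate $a$ by the elements of $nb\bfr^{-2}$. The number of their orbits
on these points is therefore
\begin{equation}\label{count}
[\bfr^{-1}:nb\bfr^{-2}]=n^gN(b)/N\bfr .
\end{equation}
The quotient of $\Gamma$ by its unipotent subgroup is $U$, which acts freely
on the set of the $b$. Consequently
\[
Z_\alpha(s)=n^gN\bfr^{-k-1}\sum_\sigma l_\sigma\,
\zeta\Bigl(p(h\sigma)+\bfr,\frac sg-k-1\Bigr).
\]
By Definition \ref{resdef} and Theorem \ref{period},
\[
\res(\Eis^{gk}(\alpha))(h,p)=(-1)^{g(k+1)}(-1)^{gk+1}n^{-g}Z_\alpha(0)
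=(-1)^{g-1}n^{-g}Z_\alpha(0).
\]
This is the formula of Theorem \ref{main}.\qed

\subsection{The value at $-k$}

It remains to justify the correction. We first show, using only
(\ref{isogeny}), that the formula cannot hold with $-k$ in place of $-k-1$.

\begin{prop}\label{counter}
Let $F=\Q$, $n=3$, $\sigma=(0,\frac13)$ and $\alpha=(\sigma)-(-\sigma)$. Then
$\Eis^2(\alpha)=0$, whereas
\[
\zeta(\tfrac13+\Z,-2)-\zeta(\tfrac23+\Z,-2)=-\tfrac2{81}.
\]
Hence \cite[Theorem 1.7.1]{K}, as printed, fails for $k=2$ and $h=1$,
however the residue is normalized.
\end{prop}

\begin{proof}
We have $[-1]^*\alpha=-\alpha$, so (\ref{isogeny}) with $q=-1$ gives
$-\Eis^2(\alpha)=\Eis^2(\alpha)$. On the other hand
$\zeta(x+\Z,-2)=-B_3(x)/3$ for $0<x<1$, and
$B_3(\frac13)=-B_3(\frac23)=\frac1{27}$.
\end{proof}

The value at $-k$ is a period of Nori's class on the $g$-dimensional torus,
which is the class computed in \cite[\S3.3, \S3.4]{K}.

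\begin{cor}\label{nori}
Let $V=F_\R$, $\Lambda=\bfr$, $B=\{u\gg0:N(u)=1\}$ and $\Gamma=U$. For every
divisor $\beta$ supported on $\frac1n\bfr/\bfr$ and every $k>0$,
\[
\int_{U\backslash B}\langle\Eis^{gk}(\beta),N^k\rangle
=(-1)^{gk+1}\sum_x\beta(x)\,\zeta(x+\bfr,-k).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{period} to the totally positive cone, with $P=N^k$ and
$\rho=N^{1/g}$. Then $Z_\beta(s)=\sum_x\beta(x)\zeta(x+\bfr,s/g-k)$.
\end{proof}

\rem The two formulas differ by the factor $N(b)$ in (\ref{count}). This
factor is lost in \cite[Theorem 3.2.3]{K}, where the direct image of
$\Eis^m(\alpha)$ along the unipotent directions is identified with Nori's
class of the same index $m$. The proof there treats the map from $\Ah(\C)$
to the smaller family of tori as having fibers of dimension $g$. Its fibers
have dimension $2g$, since they also contain the unipotent directions of the
base. As a check on our formula, take $g=1$, $k=0$ and $\bfr=\Z$. We get
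$\int_Y\Eis^0(\alpha)=\frac n2\sum l_\sigma B_2(\{p(h\sigma)\})$, which is the
classical order at the cusp of the corresponding product of Siegel units.

\end{document}
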